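\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bdd}{\mathscr{B}}
\newcommand{\cpct}{\mathscr{K}}
\newcommand{\cval}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\sh}{\mathbin{\sharp}}
\newcommand{\cls}[1]{[\![#1]\!]}
\newcommand{\cnn}{\underline{F}}
\newcommand{\La}{\Lambda}

\begin{document}

\title{On the Associative Product in $KE$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

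\begin{abstract}
We give a short proof of Dumitra\c{s}cu's theorem that there is an associative product
$KE_G(A,D)\otimes KE_G(D,B)\to KE_G(A,B)$, for separable graded $C^*$-algebras and a locally
compact $\sigma$-compact group $G$. Each cycle is equipped with a locally compact operator that
witnesses its Fredholm property. Cycles so equipped are multiplied by a formula that involves no
choices and is associative already on cycles. The axioms for the product are verified by algebra
in a quotient $C^*$-algebra.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The difficult part of a bivariant $K$-theory is its product. In $KK$-theory it rests on Kasparov's
Technical Theorem \cite{Kas81,Kas88}, and associativity is usually proved with the connections of
Connes and Skandalis \cite{CoSk,Sk84}. In $E$-theory it rests on a reparametrization of asymptotic
morphisms \cite{CoHg,GHT}. Dumitra\c{s}cu \cite{Du02,Du16} introduced a theory lying between the
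two, $KE$-theory, whose cycles are families of Hilbert modules and operators indexed by
$[1,\infty)$. His main result is the following. The notation is recalled in
Subsection~\ref{ss:akm}.

\begin{thm}\label{T:main}
Let $G$ be a locally compact $\sigma$-compact Hausdorff group. For all separable graded
$G$-$C^*$-algebras $A,D,B$ there is a bilinear product
\[
KE_G(A,D)\times KE_G(D,B)\longrightarrow KE_G(A,B),\qquad (\alpha,\beta)\mapsto\alpha\sh\beta,
\]
with these properties.
\begin{enumerate}
\item[(i)] It is associative.
\item[(ii)] For equivariant graded $*$-homomorphisms $\psi$, one has
$\alpha\sh\cls{\psi}=\psi_*\alpha$ and $\cls{\psi}\sh\beta=\psi^*\beta$.
\item[(iii)] $\sigma_C(\alpha\sh\beta)=\sigma_C(\alpha)\sh\sigma_C(\beta)$ for every separable
graded $G$-$C^*$-algebra $C$.
\end{enumerate}
\end{thm}

By (i) and (ii), the classes $1_A=\cls{\mathrm{id}_A}$ are units, and the product is functorial in
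$A$, $D$ and $B$. The general product
$KE_G(A_1,B_1\otimes D)\times KE_G(D\otimes A_2,B_2)\to KE_G(A_1\otimes A_2,B_1\otimes B_2)$ is
obtained, as in \cite{Du02}, by setting it equal to $\sigma_{A_2}(\alpha)\sh\sigma_{B_1}(\beta)$.

The only earlier proof known to us is Dumitra\c{s}cu's; we cite it by the numbering of \cite{Du02}.
It develops a calculus of two-dimensional connections, establishes the Fredholm axiom for the
product by finite rank estimates on a sequence of strips, and proves associativity with
three-dimensional connections and a homotopy between the two triple products. Meyer \cite{Mey}
later showed that $KE_G$ contains $KK_G$ as a direct summand, using the product as given.

In this paper the Fredholm axiom is replaced by a witness for it: a locally compact operator $\La$
such that $u=\La^*\La$ satisfies $F^2+u^2\geq1$ asymptotically. The product is then
\begin{equation}\label{E:intro}
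(F_1,\La_1)\sh(F_2,\La_2)=(F_1+\La_1^*F_2\La_1,\ \La_2\La_1).
\end{equation}
This rule is visibly associative, and the inequality for the product follows from those for the
factors in one line. No connections are needed. The proof uses no $KK$-theory, no $E$-theory and no
result of \cite{Du02,Du16}. Its inputs are the stabilization theorem and the existence of
quasi-central approximate units.

Several ingredients have precedents. The operator $u$ is Dumitra\c{s}cu's, and a remark after his
Theorem~3.14 suggests, without proof, that a product of two such operators can serve for the product
cycle. Expressions of the form $\La_1^*F_2\La_1$ and $\La_1^*u_2\La_1$, with $\La_1$ not isometric,
occur in Kaad's modular lift in unbounded $KK$-theory \cite{Kaad}. Mesland \cite{Mes} obtains
associativity on unbounded cycles by adding data to them. Keeping several parameters until the end
is modelled on the iterated asymptotic algebras of \cite{GHT}. What we add is the inequality
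$F^2+u^2\geq1$ as an axiom preserved by (\ref{E:intro}), and the cancellation argument
(Lemma~\ref{L:cancel}) that takes the place of connections.

\medskip
{\bf Section~\ref{S:prelim}} fixes notation and contains the one diagonal argument that we need.
{\bf Section~\ref{S:cycles}} recalls $KE$-theory and introduces framed cycles.
{\bf Section~\ref{S:prod}} proves Theorem~\ref{T:main}. In {\bf Section~\ref{S:final}}, which is
not needed for that proof, we check that our product is Dumitra\c{s}cu's and recover his Technical
Theorem. The transformations $KK_G\to KE_G\to E_G$, whose treatment \cite{Du02} defers to a sequel,
are not discussed.

\section{Preliminaries: review and notation}\label{S:prelim}

The group $G$ is fixed as in Theorem~\ref{T:main}. The letters $A,B,C,D$ denote separable graded
$G$-$C^*$-algebras. Hilbert spaces and Hilbert modules are graded and carry continuous $G$-actions.
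Commutators and tensor products are graded, $C^*$-tensor products are minimal, and $\partial$
denotes the degree. We write $\bdd$ and $\cpct$ for adjointable and compact operators, and
$\theta_{\xi,\eta}$ for the rank-one operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$. An
operator $T$ is \emph{$G$-continuous} if $g\mapsto g(T)$ is norm continuous. Its orbit is then
separable, because $G$ is $\sigma$-compact. We put $L=[1,\infty)$.

\subsection{Stabilization and approximate units}

We use the following two standard results.

\medskip\noindent
{\bf (S)} \cite[Thm.~2]{Kas80} A countably generated graded Hilbert $C$-module admits an even
adjointable isometry into $\hat\ell^2\otimes C$. Here $\hat\ell^2$ is the sum of an even and an odd
copy of $\ell^2$, and no equivariance is asserted.

\medskip\noindent
{\bf (Q)} \cite[Lemma~1.4]{Kas88} An invariant graded ideal $I$ of $C$ has a norm continuous
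approximate unit $(e_r)_{r\in L}$ of even positive contractions such that, as $r\to\infty$,
$[e_r,c]\to0$ for all $c\in C$, and $g(e_r)-e_r\to0$ uniformly on compact subsets of $G$.

\medskip
The last property implies that $g\mapsto g(e_r)$ is continuous uniformly in $r$. The next lemma is
also well known (compare \cite{MiPh}).

\begin{lemma}\label{L:W}
A countably generated Hilbert $G$-$C$-module $\E$ admits an even $G$-continuous adjointable isometry
$W:\E\to H\otimes C$, for some Hilbert $G$-space $H$.
\end{lemma}

\begin{proof}
Take an isometry $W_0$ from (S) and a real $\phi\in C_c(G)$ with $\|\phi\|_2=1$. Let
$H=L^2(G)\otimes\hat\ell^2$, with the left regular action, and put $(W\xi)(g)=\phi(g)\,g(W_0)\xi$.
This is an isometry with adjoint $\zeta\mapsto\int\phi(g)\,g(W_0)^*\zeta(g)\,dg$. The operator
$k(W)$, for $k\in G$, is given by the same formula with $\phi(k^{-1}\cdot)$ in place of $\phi$.
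Hence $\|k(W)-W\|\leq\|\phi(k^{-1}\cdot)-\phi\|_2$.
\end{proof}

\subsection{Families with several parameters}

A Hilbert $C_0(L^n,B)$-module $\E$ has fibers $\E_t$, for $t\in L^n$, and an adjointable operator
$T$ between two such modules has fibers $T_t$. We call $T$ \emph{locally compact}, and write
$T\in\cval$, if $\phi T$ is compact for all $\phi\in C_0(L^n)$. Modules and operators can be pulled
back along proper continuous maps into $L^n$. This preserves local compactness and $G$-continuity.

\begin{definition}
A \emph{section} is an increasing continuous function $h:L\to L$ with $h(r)\geq r$. Put
\[
\Omega_h=\{t\in L^n: t_{i+1}\geq h(t_i)\text{ for }1\leq i<n\}.
\]
We say that $h$ \emph{controls} $T$ if $\|T_t\|\to0$ as $t_1\to\infty$ with $t\in\Omega_h$. Let
$\J$ be the set of operators controlled by some section, and write $T\sim T'$ if $T-T'\in\J$.
\end{definition}

For $n=1$, $T\in\J$ just means $\|T_t\|\to0$. If $h$ controls $T$, then so does every section that
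is eventually at least $h$. Also, $T\sim0$ if and only if $TT^*\sim0$.

\begin{lemma}\label{L:diag}
(a) Every separable subset of $\J$ is controlled by a single section. In particular $\J$ is a closed
ideal.

(b) Let $T$ be an operator over $L^m\times L^n$ and let $h_0$ be a section. Suppose that
$\|T_{s,t}\|\to0$ as $t_1\to\infty$ with $t\in\Omega_{h_0}$, uniformly for $s$ in compact sets. Then
$T\in\J$.
\end{lemma}

\begin{proof}
(a) Let $h_j$ control the $j$-th term of a dense sequence. The section
$h(r)=\sum_{j\geq1}(r-j+1)_+h_j(r)$ eventually dominates each $h_j$, and the operators controlled by
$h$ form a closed set.

(b) Choose a section $h\geq h_0$ so large that, for each integer $j\geq1$, we have
$\|T_{s,t}\|\leq1/(j+1)$ whenever $s\in[1,j+1]^m$, $t\in\Omega_{h_0}$ and $t_1\geq h(j)$. For
$(s,t)\in\Omega_h$, take $j=\lfloor s_m\rfloor$ to get $\|T_{s,t}\|\leq1/s_1$.
\end{proof}

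An \emph{$n$-parameter $(A,B)$-module} is a countably generated Hilbert $G$-$C_0(L^n,B)$-module
$\E$ with an equivariant graded $*$-homomorphism $A\to\bdd(\E)$, which we omit from the notation.
Define
\begin{align*}
\D(\E)&=\{T\in\bdd(\E):[T,a]\sim0\text{ for all }a\in A\},\\
\N(\E)&=\{T\in\D(\E):aT\sim0\text{ for all }a\in A\},\qquad \Q(\E)=\D(\E)/\N(\E).
\end{align*}
Then $\D(\E)$ is a graded $C^*$-algebra on which $G$ acts, and $\N(\E)$ is an invariant ideal
containing $\J$. An operator $T$ lies in $\N(\E)$ exactly when $aT\sim0\sim Ta$ for all $a$.

\section{$KE$-theory: definitions and framed cycles}\label{S:cycles}

\subsection{Asymptotic Kasparov modules}\label{ss:akm}

\begin{definition}[\cite{Du02}]
An \emph{asymptotic Kasparov $G$-$(A,B)$-module} is a one-parameter $(A,B)$-module $\E$ together
with an odd $G$-continuous $F\in\bdd(\E)$ such that, for all $a\in A$ and $g\in G$,
\begin{gather*}
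(F-F^*)a\sim0,\qquad [F,a]\sim0,\qquad (g(F)-F)a\sim0,\\
a(F^2-1)a^*\geq0\ \text{ modulo }\cval+\J.
\end{gather*}
A \emph{homotopy} is such a module for $(A,B[0,1])$, where $B[0,1]=C([0,1],B)$. The homotopy classes
$\cls{\E,F}$ form the abelian group $KE_G(A,B)$ under direct sum.
\end{definition}

We call the last condition the \emph{Fredholm axiom}. Isomorphic modules are identified. A
homomorphism $\psi:A\to B$ has the class $\cls{\psi}=\cls{C_0(L,B),0}$. The map $\psi^*$ restricts
the left action, $\psi_*$ extends the scalars, and $\sigma_C$ sends $(\E,F)$ to
$(\E\otimes C,F\otimes1)$.

\begin{remark}\label{R:small}
Adding to $F$ an odd $G$-continuous $Z\in\N(\E)$ changes none of the four expressions above modulo
$\J$. So $F+\lambda Z$, $0\leq\lambda\leq1$, is a homotopy. Taking $Z=(F^*-F)/2$, we see that both
modules and homotopies may be assumed to have $F=F^*$.
\end{remark}

\subsection{Framed cycles}

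\begin{definition}
A \emph{framed $n$-cycle} for $(A,B)$ is a triple $x=(\E,F,\La)$. Here $\E$ is an $n$-parameter
$(A,B)$-module, $F\in\bdd(\E)$ is odd, self-adjoint and $G$-continuous, and the \emph{frame}
\[
\La:\E\to H\otimes C_0(L^n,B)
\]
is even, $G$-continuous and locally compact, for some Hilbert $G$-space $H$. With $u=\La^*\La$, we
require:
\begin{enumerate}
\item[\bf(F1)] $F$ and $u$ belong to $\D(\E)$;
\item[\bf(F2)] in $\Q(\E)$, they are $G$-invariant and commute with each other;
\item[\bf(F3)] in $\Q(\E)$, $F^2+u^2\geq1$.
\end{enumerate}
The space $H$ need not be separable, and we do not distinguish $\La$ from
$(\La,0):\E\to(H\oplus H')\otimes C_0(L^n,B)$.
\end{definition}

These axioms say that $\J$ contains the separable set of operators
\begin{equation}\label{E:list}
[F,a],\quad[u,a],\quad a[F,u],\quad a(g(F)-F),\quad a(g(u)-u),\quad a(F^2+u^2-1)_-,
\end{equation}
where $T_-$ is the negative part of $T$. By Lemma~\ref{L:diag}(a), one section $h$ controls all of
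them. We then say that $h$ \emph{controls $x$}, and let $x|_h$ be the pull-back of $x$ along
\[
\gamma_h:L\to\Omega_h,\qquad \gamma_h(r)=(r,h(r),\dots,h^{n-1}(r)),
\]
where $h^i$ is the $i$-th iterate. This is a framed $1$-cycle. A framed $1$-cycle is an asymptotic
Kasparov module once the frame is forgotten, because $a(F^2+u^2-1)a^*\geq0$ modulo $\J$ and
$au^2a^*\in\cval$.

\begin{lemma}\label{L:class}
The class $\cls{x}\in KE_G(A,B)$ of $x|_h$ does not depend on the controlling section $h$. The
evaluations at $0$ and $1$ of a framed $n$-cycle for $(A,B[0,1])$ have the same class.
\end{lemma}

\begin{proof}
If $h$ and $h'$ control $x$, put $h_\lambda=(1-\lambda)h+\lambda\max(h,h')$. The map
$(r,\lambda)\mapsto\gamma_{h_\lambda}(r)$ takes values in $\Omega_h$, so pulling back along it gives
a homotopy from $x|_h$ to $x|_{\max(h,h')}$. The same holds for $h'$. For the second statement, a
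section that controls a cycle $x$ for $(A,B[0,1])$ controls its evaluations, and $x|_h$ is a
homotopy between their pull-backs.
\end{proof}

\subsection{Existence and uniqueness of frames}

\begin{prop}\label{P:frames}
Every element of $KE_G(A,B)$ is the class of a framed $1$-cycle. Two framed $1$-cycles with the same
class are joined by a finite chain of framed $1$-cycles for $(A,B[0,1])$.
\end{prop}

\begin{proof}
Let $(\E,F)$ be an asymptotic Kasparov module with $F=F^*$, and put $w=(1-F^2)_+$. Modulo
$\cval+\J$, the operator $F^2$ commutes with $A$, so $awa^*$ is the negative part of $a(F^2-1)a^*$
(compare \cite[\S2]{Mey}). The Fredholm axiom therefore gives $wa\in\cval+\J$ for all $a$.

Apply (Q) to the ideal $\cpct(\E)$ of the algebra generated by $\cpct(\E)$, $A$ and the orbit of
$F$. Regard $e=(e_r)$ as a locally compact $G$-continuous operator on $C_0(L,\E)$, with fiber
$(e_r)_s$ at $(s,r)\in L^2$. For $c\in\cval(\E)$, Lemma~\ref{L:diag}(b) gives $(1-e)c\sim0$. Hence
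$(1-e)wa\sim0$ for all $a$. Let $h$ control all these operators, and define $u\in\cval(\E)$ by
$u_s=(e_{h(s)})_s$. Then $u$ is even and $G$-continuous, and
\begin{equation}\label{E:u}
0\leq u\leq1,\qquad [u,F]\sim[u,a]\sim g(u)-u\sim(1-u)wa\sim0 .
\end{equation}
In $\Q(\E)$ we have $uw=w\leq1$, so $F^2+u^2\geq1-w+u^2w=1$. Thus $\La=Wu^{1/2}$ is a frame, where
$W$ comes from Lemma~\ref{L:W}. With Remark~\ref{R:small}, this proves the first statement.

The same construction frames each homotopy in a chain. It remains to join two frames $\La,\La'$ of
the same $(\E,F)$. Since $u$ commutes with $F^2$ in $\Q(\E)$, axiom (F3) is equivalent to
$u\geq w^{1/2}$ there. So (F1)--(F3) are convex conditions on $u$. Hence
$(\sqrt{1-\lambda}\,\La,\sqrt\lambda\,\La')$, for which the operator $u$ is
$(1-\lambda)u+\lambda u'$, is a frame of the constant homotopy.
\end{proof}

\section{$KE$-theory: construction of the product}\label{S:prod}

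\subsection{A motivating computation}

Suppose that $F_1,F_2$ are odd self-adjoint elements and $u_1,u_2$ are even positive elements of one
$C^*$-algebra, that any two of the four commute in the graded sense, and that $F_i^2+u_i^2\geq1$.
Define $F$ and $u$ by
\[
\begin{pmatrix}u&F\\0&1\end{pmatrix}=
\begin{pmatrix}u_1&F_1\\0&1\end{pmatrix}\begin{pmatrix}u_2&F_2\\0&1\end{pmatrix},
\qquad\text{that is,}\quad F=F_1+u_1F_2,\quad u=u_1u_2 .
\]
This rule is associative, and
$F^2+u^2=F_1^2+u_1^2(F_2^2+u_2^2)\geq F_1^2+u_1^2\geq1$. On an internal tensor product, $F_2$ and
$u_2$ do not act. The frame supplies substitutes for $u_1F_2$ and $u_1u_2$.

\subsection{Construction of the product}\label{ss:constr}

Let $x=(\E_1,F_1,\La_1)$ be a framed $m$-cycle for $(A,D)$, and $y=(\E_2,F_2,\La_2)$ a framed
$n$-cycle for $(D,B)$. Their Hilbert spaces are $H_1$ and $H_2$, and $u_i=\La_i^*\La_i$. Form the
$(m+n)$-parameter $(A,B)$-module
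\[
\E=\E_1\otimes_{C_0(L^m,D)}C_0(L^m,\E_2),\qquad\text{with fibers }\ \E_{1,s}\otimes_D\E_{2,t}.
\]
An operator $T$ on $\E_1$ acts on $\E$ as $T\otimes1$. An operator $S$ on $\E_2$ acts as
$1\otimes S$ on
\[
\M=H_1\otimes C_0(L^m,\E_2).
\]

A locally compact $X:\E_1\to H_1\otimes C_0(L^m,D)$ induces a map $X\otimes1:\E\to\M$ of norm at
most $\|X\|$, by letting $D$ act on $\E_2$. This map is adjointable even if the action of $D$ is
degenerate. Indeed, for $X=\theta_{\omega\otimes d,\xi}$ the adjoint is
$\omega'\otimes\eta\mapsto\langle\omega,\omega'\rangle\,\xi\otimes d^*\eta$, and a general $X$ is,
locally on $L^m$, a norm limit of sums of such operators. The same check shows that, for two such
operators $X$ and $Y$,
\begin{itemize}
\item $(X\otimes1)^*(Y\otimes1)=X^*Y\otimes1$;
\item $(X\otimes1)(Y\otimes1)^*$ is the natural action on $\M$ of
$XY^*\in C_b(L^m,\cpct(H_1)\otimes D)$.
\end{itemize}
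We may therefore write simply $T$, $S$ and $X$ for $T\otimes1$, $1\otimes S$ and $X\otimes1$.

\begin{definition}
The \emph{product} of $x$ and $y$ is
\[
x\sh y=(\E,\ F_1+\La_1^*F_2\La_1,\ \La_2\La_1),
\]
with Hilbert space $H_1\otimes H_2$.
\end{definition}

The next theorem is proved in Subsection~\ref{ss:TT}.

\begin{thm}[Technical theorem]\label{T:TT}
The triple $x\sh y$ is a framed $(m+n)$-cycle for $(A,B)$.
\end{thm}

\begin{thm}\label{T:prod}
There is a unique bilinear product on $KE$-groups such that
\begin{equation}\label{E:mult}
\cls{x}\sh\cls{y}=\cls{x\sh y}
\end{equation}
for all framed cycles $x$ and $y$, with any numbers of parameters.
\end{thm}

\begin{proof}
Define the product by (\ref{E:mult}) on framed $1$-cycles. The operation $\sh$ commutes with
evaluation on $[0,1]$. So if $\tilde y$ is a framed homotopy, then $x\sh\tilde y$ joins the products
of $x$ with the ends of $\tilde y$. If $\tilde x$ is a framed homotopy, the same role is played by
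$\tilde x\sh y[0,1]$, where $y[0,1]=y\otimes C[0,1]$ is a framed cycle for $(D[0,1],B[0,1])$. By
Proposition~\ref{P:frames} and Lemma~\ref{L:class}, the product is well defined. It is bilinear
because $\sh$ distributes over direct sums.

Now let $m$ and $n$ be arbitrary, and let $h$ control $x$, $y$ and $x\sh y$. The $2$-cycle
$x|_h\sh y|_h$ is the pull-back of $x\sh y$ along $\gamma_h\times\gamma_h:L^2\to L^m\times L^n$.
This map preserves the first coordinate and sends $\Omega_{h^m}$ into $\Omega_h$, so $h^m$ controls
$x|_h\sh y|_h$. It sends $(r,h^m(r))$ to $(r,h(r),\dots,h^{m+n-1}(r))$, so
\[
(x|_h\sh y|_h)|_{h^m}=(x\sh y)|_h .
\]
Taking classes gives (\ref{E:mult}).
\end{proof}

\subsection{Properties of the product}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
Let $x,y,z$ be framed cycles with data $(\E_i,F_i,\La_i)$, $i=1,2,3$. Under the canonical
identification of the triple tensor products, $(x\sh y)\sh z$ and $x\sh(y\sh z)$ both have the frame
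$\La_3\La_2\La_1$. Their operators are the two sides of
\[
(F_1+\La_1^*F_2\La_1)+(\La_2\La_1)^*F_3(\La_2\La_1)=F_1+\La_1^*(F_2+\La_2^*F_3\La_2)\La_1 .
\]
So the two cycles are equal. Now apply (\ref{E:mult}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
Let $x$ and $y$ be framed $1$-cycles representing $\alpha$ and $\beta$. For $\psi:D\to B$, the class
$\cls{\psi}$ is represented with $F_2=0$. The product then has operator $F_1$, and its pull-back
along any $\gamma_h$ is $\psi_*(\E_1,F_1)$. Hence $\alpha\sh\cls{\psi}=\psi_*\alpha$.

Now let $\psi:A\to D$, and let $e=(e_s)$ be given by (Q) with $I=C=D$. Then $e=1$ in
$\Q(C_0(L,D))$, so $(C_0(L,D),0,e)$ is a framed cycle representing $\cls{\psi}$. Its product with
$y$ is
\[
(C_0(L,\overline{D\E_2}),\ eF_2e,\ \La_2e).
\]
We join this to $\psi^*y$ by a version of the homotopy in \cite[Prop.~17]{Sk84}.

Regard $\mathcal F=C_0(L\times[0,1],\E_2)$ as a two-parameter $(A,B[0,1])$-module, and put
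$v=1-\lambda+\lambda e_s$ at $(s,\lambda)\in L\times[0,1]$. Then $v=1$ in $\Q(\mathcal F)$, so
$(\mathcal F,vF_2v,\La_2v)$ is a framed cycle. The submodule
\[
\mathcal F'=\{\zeta\in\mathcal F:\zeta(s,1)\in\overline{D\E_2}\text{ for all }s\}
\]
is invariant under $A$ and $G$, and contains $v\mathcal F$. So the operators (\ref{E:list}) restrict
to $\mathcal F'$, where their fiber norms are no larger. The restriction of $\La_2v$ is adjointable
and locally compact, since $\theta_{\zeta,\eta}v=\theta_{\zeta,v\eta}$ and $v\eta\in\mathcal F'$.
Thus $(\mathcal F',vF_2v,\La_2v)$ is a framed cycle. At $\lambda=1$ it is the product above. At
$\lambda=0$ it is controlled by $h(r)=r$, and its pull-back along $\gamma_h$ is $\psi^*y$.
Lemma~\ref{L:class} gives $\cls{\psi}\sh\beta=\psi^*\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
Let $x$ and $y$ be framed $1$-cycles representing $\alpha$ and $\beta$, and let $e=(e_s)$ be given
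by (Q) with $I=C$. The map $T\mapsto T\otimes1$ induces a unital equivariant $*$-homomorphism
$\Q(\E_i)\to\Q(\E_i\otimes C)$, and $1\otimes e=1$ in the latter algebra. So
$(\E_i\otimes C,F_i\otimes1,\La_i\otimes e)$, for $i=1,2$, are framed cycles representing
$\sigma_C(\alpha)$ and $\sigma_C(\beta)$. Their product has module $\E\otimes C$ and operator
$F_1\otimes1+\La_1^*F_2\La_1\otimes e_s^2$. After pulling back along $\gamma_h$, this differs from
$(F_1+\La_1^*F_2\La_1)\otimes1$ by an element of $\N$. Remark~\ref{R:small} completes the proof.
\end{proof}

\subsection{The proof of the technical theorem}\label{ss:TT}

We keep the notation of Subsection~\ref{ss:constr}. The map $T\mapsto T\otimes1$ sends $\J$ into
$\J$, so it induces a unital equivariant $*$-homomorphism $\Q(\E_1)\to\Q(\E)$. Below, $X$ and $Y$,
with or without indices, are locally compact operators $\E_1\to H_1\otimes C_0(L^m,D)$.

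\begin{lemma}\label{L:comm}
Let $k\in C_b(L^m,\cpct(H_1)\otimes D)$ act on $\M$. If $S\in\D(\E_2)$, then $[k,S]\sim0$. If
$S\in\N(\E_2)$, then $kS\sim0$ and $X^*S\sim0$.
\end{lemma}

\begin{proof}
Choose one section controlling all $[d,S]$, respectively all $dS$, for $d\in D$. We have
$[\kappa\otimes d,S]=\kappa\otimes[d,S]$ and $(\kappa\otimes d)S=\kappa\otimes dS$. On a compact
subset of $L^m$, $k$ is a uniform limit of finite sums $\sum\phi_i\,\kappa_i\otimes d_i$ with
continuous scalar functions $\phi_i$. So Lemma~\ref{L:diag}(b) applies. Finally,
$(X^*S)^*(X^*S)=S^*(XX^*)S\sim0$.
\end{proof}

The next lemma says that, up to a sign and modulo $\J$, the operator $X^*SY$ depends only on $S$ and
$X^*Y$.

\begin{lemma}[Cancellation]\label{L:cancel}
Let $S\in\D(\E_2)$, $Y_1$ and $Y_2$ be homogeneous. If $X_1^*Y_1\sim X_2^*Y_2$, then
\[
(-1)^{\partial S\,\partial Y_1}X_1^*SY_1\sim(-1)^{\partial S\,\partial Y_2}X_2^*SY_2 .
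\]
\end{lemma}

\begin{proof}
Let $Z$ be the difference of the two sides. For homogeneous $Y$, Lemma~\ref{L:comm} lets us move $S$
past $Y_iY^*$, which gives
\[
ZY^*\sim(-1)^{\partial S\,\partial Y}(X_1^*Y_1-X_2^*Y_2)Y^*S\sim0 .
\]
Since $Z^*$ is a sum of two terms that begin with $Y_1^*$ and $Y_2^*$, we get $ZZ^*\sim0$. Hence
$Z\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:TT}]
For $S\in\D(\E_2)$ put $\Phi(S)=\La_1^*S\La_1$. The product has
\[
F=F_1+\Phi(F_2),\qquad\La=\La_2\La_1,\qquad u=\Phi(u_2).
\]
Clearly $F$ is odd and self-adjoint, $\La$ is even, and both are $G$-continuous. The frame $\La$ is
locally compact, because for homogeneous vectors, $\phi\in C_0(L^m)$ and $d\in D$, the composite of
$\theta_{\omega\otimes\phi d,\xi}$ and $\theta_{\zeta,\eta}$ is the rank-one operator
$\pm\theta_{\omega\otimes\phi\zeta,\,\xi\otimes d^*\eta}$. It remains to verify (F1)--(F3).

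\medskip\noindent
$\bullet$ \emph{Commutators.} For $c,T\in\bdd(\E_1)$, with $T$ and $S$ homogeneous,
\begin{equation}\label{E:c1}
c\,[T,u_1]\sim0\quad\Longrightarrow\quad c\,[T,\Phi(S)]\sim0 .
\end{equation}
This is Lemma~\ref{L:cancel} with $X_1=\La_1T^*c^*$, $Y_1=\La_1$, $X_2=\La_1c^*$ and $Y_2=\La_1T$.
Taking $c=1$ and $T=a$ shows that $\Phi(S)\in\D(\E)$, which gives (F1). Taking $c=a$ and $T=F_1$
shows that $[F_1,\Phi(S)]=0$ in $\Q(\E)$.

\medskip\noindent
$\bullet$ \emph{Invariance.} Let $S$ be $F_2$ or $u_2$. Then $g(S)-S\in\N(\E_2)$, so
$g(\Phi(S))\sim g(\La_1)^*S\,g(\La_1)$ by Lemma~\ref{L:comm}. Lemma~\ref{L:cancel}, with
$X_1=g(\La_1)c^*$, $Y_1=g(\La_1)$, $X_2=\La_1c^*$ and $Y_2=\La_1$, now gives
\begin{equation}\label{E:c2}
c\,(g(u_1)-u_1)\sim0\quad\Longrightarrow\quad c\,\big(g(\Phi(S))-\Phi(S)\big)\sim0 .
\end{equation}
Taking $c=a$ shows that $F$ and $u$ are invariant in $\Q(\E)$.

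\medskip\noindent
$\bullet$ \emph{Products.} Let $p=(\La_1\La_1^*)^{1/2}\in C_b(L^m,\cpct(H_1)\otimes D)$, and put
$\Psi(S)=\La_1^*pSp\La_1$. The map $\Psi$ is positive, and $\Psi(1)=u_1^2$. By Lemma~\ref{L:comm},
it sends $\N(\E_2)$ into $\J$ and satisfies
\begin{equation}\label{E:c3}
\Phi(S)\Phi(S')=\La_1^*Sp^2S'\La_1\sim\Psi(SS')\qquad\text{for }S,S'\in\D(\E_2).
\end{equation}
In particular $\Psi(S)\sim\Phi(S)\Phi(1)\in\D(\E)$, so $\Psi$ induces a positive linear map
$\Q(\E_2)\to\Q(\E)$. Since $[F_1,\Phi(S)]=0$ in $\Q(\E)$, we conclude that in this algebra
\[
[F,u]=\Psi([F_2,u_2])=0,\qquad
F^2+u^2=F_1^2+\Psi(F_2^2+u_2^2)\geq F_1^2+u_1^2\geq1 .
\]
This proves (F2) and (F3).
\end{proof}

The proof of Theorem~\ref{T:main} is now complete.

\section{Final remarks: the relation with the original construction}\label{S:final}

In \cite[Overview~3.7, Thms.~3.9 and 3.10]{Du02}, the product of $(\E_1,F_1)$ and $(\E_2,F_2)$ is
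the restriction of $F_1+u_1\cnn$ to the graph of a sufficiently large section. Here $u_1$ is built
from approximate units and $\cnn$ is an $F_2$-connection, subject to nine conditions numbered
(1)--(9). The Technical Theorem there asserts that such data exist and give an asymptotic Kasparov
module.

\begin{prop}
Such data exist, the resulting restriction is an asymptotic Kasparov module, and its class is the
product of Theorem~\ref{T:prod}.
\end{prop}

\begin{proof}
By Remark~\ref{R:small} we may take $F_1$ and $F_2$ self-adjoint. Frame both modules as in
Proposition~\ref{P:frames}, so that $\La_1=Wu_1^{1/2}$. Conditions (1)--(4) require that
$[u_1,F_1]$, $[u_1,a]$, $(1-u_1^2)(a(F_1^2-1)a^*)_-$ and $g(u_1)-u_1$ lie in $\J$. They follow from
(\ref{E:u}).

We may choose $W$ by applying Lemma~\ref{L:W} over $C_0(L,D^+)$, where $D^+$ is the unitization,
since its range then still lies in $H_1\otimes C_0(L,D)$. With this choice $W$ induces an
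adjointable isometry $\E\to\M$. Put $\cnn=W^*F_2W$, which is self-adjoint and $G$-continuous.

For homogeneous $\xi\in\E_1$ let $T_\xi\eta=\xi\otimes\eta$. Approximating $W\xi$ by sums of tensors
$\omega\otimes d$ and using $[F_2,d]\sim0$, we find that
\[
\|(\cnn T_\xi-(-1)^{\partial\xi}T_\xi F_2)_{s,t}\|\to0\quad\text{as }t\to\infty,\text{ uniformly in }s.
\]
This and its adjoint say that $\cnn$ is an $F_2$-connection. As
$\theta_{\xi,\eta}\otimes1=T_\xi T_\eta^*$, Lemma~\ref{L:diag}(b) gives $[k,\cnn]\sim0$ for all
$k\in\cval(\E_1)$. Conditions (5)--(7) are the cases $k=u_1$, $u_1F_1$ and $u_1a$. We also obtain
\[
u_1\cnn\sim u_1^{1/2}\cnn u_1^{1/2}=\Phi(F_2).
\]
Hence (\ref{E:c3}) gives $u_1(\cnn^2-1)u_1\sim\Psi(F_2^2-1)\geq-\Phi(u_2)^2$ modulo $\J$, where
$\Phi(u_2)\in\cval$; this is (8). By (\ref{E:c2}) with $c=1$, we have $u_1(g(\cnn)-\cnn)\sim0$; this
is (9).

By Lemma~\ref{L:diag}(a), all these relations hold on the graph of every sufficiently large section
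$h$. The condition on $h$ concerns only large arguments, so the normalization $h(1)=1$ of
\cite{Du02} can be met. On such a graph, $F_1+u_1\cnn$ differs from the operator of $(x\sh y)|_h$ by
a $G$-continuous odd element of $\J$. By Remark~\ref{R:small}, it defines an asymptotic Kasparov
module with the same class.
\end{proof}

\end{document}
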